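# Fermi Surface Nesting Fixes the Helical Turn Angle in a Model Gd-Y Alloy: A Proof at Weak Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a flat "webbing" sheet of the Fermi surface (FS) produces helical order in the three-dimensional $s$-$f$ model of a random Gd-Y alloy. In the weak-coupling limit, at any Gd concentration, the turn angle equals the caliper of the sheet, and the ordering temperature and amplitude follow in closed form. For a curved FS we prove that the RKKY energy is accurate uniformly over all spin configurations, and that the FS alone no longer determines the period.

The helical antiferromagnetism of the heavy rare earths and their alloys has long been attributed to "nesting", the near coincidence of two FS sheets under a translation $\mathbf Q$ [1]. Fretwell *et al.* [2] observed the relevant sheet, the webbing, in Gd$_{0.62}$Y$_{0.38}$ by positron annihilation, and found that its width matches the period of the helix. Later work followed the webbing through the alloy series [3] and into Tb and Dy [4]. First-principles calculations have connected it with the magnetic phase diagram [5,6].

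Agreement between two wave vectors does not establish that one causes the other. Johannes and Mazin [7] have stressed that states far from the Fermi level often decide where the susceptibility peaks. The alloy is also chemically and thermally disordered, and its exchange coupling $J$ exceeds the ordering temperature, so an expansion in $J$ needs justification. In this Letter we prove, for a microscopic model containing all these effects, that the webbing drives the helix and sets its period. We assume no truncated expansion, mean-field approximation or trial structure. We then show what replaces this result when the FS has no exactly nested part.

The usual argument rests on the Ruderman-Kittel-Kasuya-Yosida (RKKY) interaction. For a band $\epsilon_{\mathbf k}$, measured from the Fermi level, this is governed by the susceptibility
$$
\chi_\Lambda(\mathbf q)=\int_{\mathbf k}\frac{n_\Lambda(\epsilon_{\mathbf k})-n_\Lambda(\epsilon_{\mathbf k+\mathbf q})}{\epsilon_{\mathbf k+\mathbf q}-\epsilon_{\mathbf k}}
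=\frac1\pi\int_\Lambda^\infty \Pi(\mathbf q,\omega)\,d\omega . \tag{1}
$$
Here $\int_{\mathbf k}$ is the zone average, $n_\Lambda(E)=\frac12-\frac1\pi\arctan(E/\Lambda)$ is a Fermi step of width $\Lambda$, and
$$
\Pi(\mathbf q,\omega)=-\mathrm{Re}\int_{\mathbf k}g_{\mathbf k}\,g_{\mathbf k+\mathbf q},\qquad g_{\mathbf k}=(\epsilon_{\mathbf k}-i\omega)^{-1}.
$$
The function $\chi_\Lambda$ is even and non-negative. One normally keeps only second order in $J$ and places a helix at its maximum. Higher orders can overturn this prescription [8,9]. The disordered-local-moment theory [5,6] includes them, but within a mean-field treatment. The closest rigorous results known to us concern commensurate checkerboard order [10], and second-order perturbation theory for a fixed potential that decays at infinity [11]. Neither applies to a helix in an alloy.

We use the one-band $s$-$f$ model in the double-zone scheme. Sites have integer coordinates and $z$ labels the basal planes, so $q_z$ is an interplane turn angle. The band is smooth and periodic, and its velocity $\mathbf v=\nabla\epsilon$ does not vanish on the FS, which we call $\mathcal F$. Each site is independently Gd ($\eta_i=1$) with probability $x\in(0,1]$, or Y ($\eta_i=0$). It carries the moment $\mathbf M_i=\eta_i\mathbf S_i$, where $\mathbf S_i$ is a classical unit vector. The electrons have the Hamiltonian
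$$
H=h+V,\qquad V=U-J\sum_i\mathbf M_i\cdot\boldsymbol\sigma_i , \tag{2}
$$
where $h$ has dispersion $\epsilon_{\mathbf k}$. The term $U$ is any Hermitian operator with $\|U\|\le J$ that is independent of the electron spin and of the $\mathbf S_i$. It can represent alloy scattering or a warping of the band.

A cubic supercell of $N$ sites is repeated periodically, and $\tau$ denotes the trace per site. The electronic grand potential per site is $\Omega=-T\,\tau\ln(1+e^{-H/T})$. The directions $\mathbf S_i$ have the Gibbs weight $e^{-N\Omega/T}$, whose average over directions is the partition function $\mathcal Z$. We put $\mathbf M_{\mathbf q}=N^{-1}\sum_i\mathbf M_ie^{-i\mathbf q\cdot i}$, so that $\sum_{\mathbf q}|\mathbf M_{\mathbf q}|^2\le1$.

We take $N\to\infty$ first and $J\to0$ second. The symbol $o(1)$ denotes a quantity that vanishes in this limit, in probability if it is random. Constants $C$ and $c$ are positive and independent of $N$, $J$ and the configuration.

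Nesting is measured by a quantity that involves only the FS and its velocities. Let $\mathcal F(\mathbf q)$ consist of the points $\mathbf s\in\mathcal F$ for which $\mathbf s+\mathbf q\in\mathcal F$ and the two velocities are antiparallel. Define the nested area
$$
A(\mathbf q)=\int_{\mathcal F(\mathbf q)}d\mu,\qquad d\mu=\frac{dS}{(2\pi)^3}\,\frac{2}{|\mathbf v(\mathbf s)|+|\mathbf v(\mathbf s+\mathbf q)|}. \tag{3}
$$
We say that the FS has a *webbing of caliper $\theta$* if two conditions hold. First, $A(\mathbf q)$ attains a maximum $A>0$ only at $\pm\mathbf Q=(0,0,\pm\theta)$. Second, for almost every $\mathbf s\in\mathcal F(\mathbf Q)$, the FS is flat and normal to the $c$-axis near $\mathbf s$ and $\mathbf s+\mathbf Q$. A mirror-symmetric pillbox with flat faces and a strictly convex rim is an example. The area may be arbitrarily small, and the rest of the band is unrestricted. Because of $U$, the actual sheets need be flat only to within the exchange energy.

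**Theorem 1.** *Suppose that the FS has a webbing of caliper $\theta\in(0,\pi)$, with $\theta\ne\pi/2$. Fix $t>0$ and put $T=tT_*$, where*
$$
T_*=\tfrac23\,xAJ^2\ln(1/J). \tag{4}
$$
*Let $m$ be the largest solution of*
$$
m=\coth(3m/t)-t/(3m), \tag{5}
$$
*so that $m>0$ for $t<1$, while $m=0$ for $t\ge1$. Fix $\alpha\in(0,1)$. Let $\mathbf X_i$ be the part of $\mathbf M_i$ with wave vectors in the slabs $W=\{|q_z\mp\theta|\le J^\alpha\}$. Then*
$$
\frac1N\sum_i\big|\mathbf X_i\cdot\mathbf X_{i+\mathbf r}-x^2m^2\cos(\theta r_z)\big|=o(1) \tag{6}
$$
*for every $\mathbf r$ with fixed in-plane components and $J^\alpha r_z\to0$. Any prescribed set outside $W$ that contains a vanishing fraction of the wave vectors carries weight $\sum|\mathbf M_{\mathbf q}|^2=o(1)$.*

Equation (6) describes a circular helix of ferromagnetic planes, with amplitude $xm$ and turn angle $\theta$. The last statement excludes competing magnetic peaks. A scale of the form $J^2\ln(1/J)$ is familiar from the infinite-dimensional Falicov-Kimball model [12]. The proof has three stages: we eliminate the electrons, relate $\chi_\Lambda$ to the nested area, and integrate over the moments.

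We begin with the electrons. Set $\Lambda=8J\le1$ and assume $T\le J$. Write
$$
G=(h+\lambda V-i\omega)^{-1},\qquad \Gamma(\lambda,\omega)=\tau(G^2),\qquad \|B\|_2^2=\tau(B^\dagger B),
$$
and let $G_0$ be $G$ at $\lambda=0$. Since $\mathbf v\ne0$ on $\mathcal F$, we have $\|G_0\|_2^2\le C/\omega$.

Two comparisons with $G_0$ will be used repeatedly. For complex $\lambda$ with $|\lambda|\le\omega/4J$, we have $\|\lambda V\|\le\omega/2$ and
$$
G=(1+\lambda G_0V)^{-1}G_0=G_0(1+\lambda VG_0)^{-1}, \tag{7}
$$
where both inverses have norm at most 2. For $\lambda=1$ and $\omega\le\Lambda$,
$$
G=[G(h-i\Lambda)]\,G_0(\Lambda)=G_0(\Lambda)\,[(h-i\Lambda)G], \tag{8}
$$
where both brackets have norm at most $1+(\Lambda-\omega+2J)/\omega\le2\Lambda/\omega$. Since $|\Gamma|\le\|G\|_2^2$, it follows that
$$
|\Gamma|\le C/\omega\ \text{ in case (7)},\qquad |\Gamma|\le C\Lambda/\omega^2\ \text{ in case (8)}. \tag{9}
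$$

A level $E$ contributes $\frac12(E-|E|)-T\ln(1+e^{-|E|/T})$ to $\Omega$. The thermal term is at most $CT\Lambda^2/(E^2+\Lambda^2)$ in size, so by (8) its trace is $O(TJ)$. The identity $\pi|E|=\int_0^\infty[1+\omega^2\mathrm{Re}(E-i\omega)^{-2}]\,d\omega$ then gives
$$
\Omega=\tfrac12\tau(H)-\frac1{2\pi}\int_0^\infty\big[2+\omega^2\,\mathrm{Re}\,\Gamma(1,\omega)\big]d\omega+O(TJ). \tag{10}
$$

By (9), the integral of $\omega^2|\Gamma|$ over $\omega<\Lambda$ is $O(J^2)$. For $\omega\ge\Lambda$, the function $\Gamma$ is analytic in a disc of radius $\omega/4J\ge2$. Cauchy's estimate bounds the sum of its Taylor terms beyond second order by $C\omega^{-1}(J/\omega)^3$. These terms also contribute $O(J^2)$ to (10).

The remaining terms that are linear in $\mathbf M$ vanish under the spin trace. Using $\partial_\omega G=iG^2$, the second-order coefficient of $\Gamma$ is $-\frac12\partial_\omega^2\,\tau(G_0VG_0V)$. Its real, $\mathbf M$-dependent part is
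$$
J^2\sum_{\mathbf q}|\mathbf M_{\mathbf q}|^2\,\partial_\omega^2\Pi(\mathbf q,\omega). \tag{11}
$$
We insert this in (10) and integrate twice by parts over $\omega\ge\Lambda$. The boundary terms are $O(J^2)$, because $|\Pi|\le C/\omega$ and $|\partial_\omega\Pi|\le C/\omega^2$. Hence, for every configuration,
$$
\Omega=\Omega_1-J^2\sum_{\mathbf q}\chi_\Lambda(\mathbf q)|\mathbf M_{\mathbf q}|^2+O(J^2), \tag{12}
$$
where $\Omega_1$ does not depend on the $\mathbf S_i$. The error is negligible wherever $\chi_\Lambda$ diverges.

We next locate the divergence. Let $\omega_n\to0$ and $\mathbf q_n\to\mathbf q$. We claim that
$$
\frac{\omega_n}{\pi}\Pi(\mathbf q_n,\omega_n)-\int_{\mathcal F(\mathbf q)}\frac{d\mu}{1+\Delta_n^2/(1+|\zeta|)^2}\longrightarrow0, \tag{13}
$$
where $\Delta_n=\epsilon_{\mathbf s+\mathbf q_n}/\omega_n$ and $\zeta=\mathbf v(\mathbf s)\cdot\mathbf v(\mathbf s+\mathbf q)/|\mathbf v(\mathbf s)|^2$.

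By the Cauchy-Schwarz inequality, the region $|\epsilon_{\mathbf k}|>R\omega_n$ contributes $O(R^{-1/2})$ to $\omega_n\Pi$. In the remaining shell, label $\mathbf k$ by its nearest point $\mathbf s\in\mathcal F$ and by $y=\epsilon_{\mathbf k}/\omega_n$. At fixed $R$, the ratio $\epsilon_{\mathbf k+\mathbf q_n}/\omega_n$ differs from $\Delta_n+\zeta y$ by a uniformly vanishing amount. Up to a vanishing error, the shell therefore contributes
$$
-\int_{\mathcal F}\frac{dS}{(2\pi)^3|\mathbf v|}\,\mathrm{Re}\int_{-R}^R\frac{dy}{(y-i)(\Delta_n+\zeta y-i)} .
$$

Points with $\mathbf s+\mathbf q\notin\mathcal F$ have $|\Delta_n|\to\infty$ and drop out by bounded convergence. Points where $\mathcal F$ and its translate cross transversally form curves, which have zero area. At all other points the velocities are collinear and $|\zeta|\ge c$, so extending the $y$ integral to the whole line costs $O(R^{-1/2})$. For $\zeta>0$ both poles lie in one half-plane and the integral vanishes. For $\zeta<0$ its real part is $-2\pi(1+|\zeta|)/[\Delta_n^2+(1+|\zeta|)^2]$. Letting $R\to\infty$ proves (13).

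Put $L=\ln(1/J)$ and $K=\chi_\Lambda/(AL)$. Substituting $\omega=\Lambda^\xi$ in (1) gives
$$
\chi_\Lambda=\ln(1/\Lambda)\int_0^1\frac{\omega\Pi}{\pi}\,d\xi+O(1),
$$
and the integrand is bounded. Equation (13) then has three consequences as $J\to0$.

(a) $K(\mathbf Q)\to1$, since $\Delta_n=0$ on $\mathcal F(\mathbf Q)$ when $\mathbf q_n=\mathbf Q$.

(b) If $\mathbf q_n\to\mathbf q$, then $\limsup K(\mathbf q_n)\le A(\mathbf q)/A$.

(c) If $\mathbf q_n\to\mathbf Q$ with $|q_{n,z}-\theta|\ge J^\alpha$, then $\limsup K(\mathbf q_n)\le\alpha$. Indeed, flatness makes $|\epsilon_{\mathbf s+\mathbf q_n}|$ proportional to $|q_{n,z}-\theta|$ to leading order, so $|\Delta_n|\to\infty$ almost everywhere on $\mathcal F(\mathbf Q)$ for each $\xi>\alpha$.

Fix $\rho>0$, and let $W_\rho$ be the part of $W$ with $|\mathbf q_\perp|\le\rho$. By (b), (c) and compactness of the zone, there is a $d>0$ such that, for small $J$,
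$$
K\le1+o(1)\ \text{ everywhere},\qquad K\le1-d\ \text{ outside }W_\rho . \tag{14}
$$

We also need to know that $K$ is small on most of the zone. By Young's convolution inequality, the root-mean-square of $\Pi$ over $\mathbf q$ is at most $(\int_{\mathbf k}|g|)(\int_{\mathbf k}|g|^2)^{1/2}$. This is at most $C\omega^{-1/2}\ln(2/\omega)$ for $\omega\le1$ and at most $\omega^{-2}$ otherwise, so it is integrable in $\omega$. Thus
$$
\int_{\mathbf q}K^2\le C/L^2 . \tag{15}
$$

We now integrate over the moments. That a small mean-square kernel makes mean-field theory exact is known for Ising and Potts models [13]. Here we must also handle dilution and identify the typical configurations. By (12),
$$
-\frac{\Omega-\Omega_1}{T}=\kappa\sum_{\mathbf q}K(\mathbf q)|\mathbf M_{\mathbf q}|^2+O(1/L),\qquad\kappa=\frac3{2tx}.
$$
For vector fields write $\langle\mathbf X,\mathbf Y\rangle=N^{-1}\sum_i\mathbf X_i\cdot\mathbf Y_i$, with the associated norm. Define
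$$
\psi(w)=\ln\frac{\sinh w}{w},\qquad\Phi(w)=x\psi(2\kappa w)-\kappa w^2 .
$$
The Langevin function $\psi'$ is strictly concave for $w>0$ and has slope $1/3$ at zero. Therefore $\Phi$ has a unique maximum on $w\ge0$, at $w=xm$.

For a lower bound on $\mathcal Z$, let $\mathbf e_i$ be a unit helix at the allowed wave vector nearest to $\mathbf Q$. Since $K$ is non-negative and continuous, (a) gives
$$
\sum_{\mathbf q}K|\mathbf M_{\mathbf q}|^2\ge\langle\mathbf e,\mathbf M\rangle^2-o(1)\ge2xm\langle\mathbf e,\mathbf M\rangle-x^2m^2-o(1).
$$
The integral over directions now factorizes, and $N^{-1}\sum_i\eta_i\to x$. Hence
$$
N^{-1}\ln\mathcal Z+\Omega_1/T\ge\Phi(xm)-o(1). \tag{16}
$$

For the upper bound, let $\mathcal B$ be the inversion-symmetric set of wave vectors formed from $W$, from those with $K>L^{-1/2}$, and from the prescribed set in the theorem. By (15) it contains at most $pN$ vectors, where $p=p(J)\to0$. Let $\mathbf Y$ be the projection of $\mathbf M$ on $\mathcal B$, and let $P$ project on $\mathcal B\setminus W_\rho$. By (14),
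$$
\sum_{\mathbf q}K|\mathbf M_{\mathbf q}|^2\le\|\mathbf Y\|^2-d\,\|P\mathbf Y\|^2+o(1).
$$

The field $\mathbf Y$ lies in a unit ball of real dimension at most $3pN$. Cover this ball by at most $(3/a)^{3pN}$ cells of radius $a=p^{1/4}$, with centres $\mathbf y$ in the ball. Since $0\le\psi(w)\le w$, Hoeffding's inequality [14] gives, for each centre,
$$
\mathrm{Prob}\Big[\sum_i(\eta_i-x)\,\psi(2\kappa|\mathbf y_i|)>aN\Big]\le e^{-a^2N/2\kappa^2}.
$$
Because $p\ln(3/a)\ll a^2$, with probability tending to one none of these events occurs.

Within a cell, $\|\mathbf Y\|^2\le2\langle\mathbf y,\mathbf M\rangle-\|\mathbf y\|^2+a^2$ and $\|P\mathbf Y\|^2\ge\|P\mathbf y\|^2-2a$. The resulting bound on the Gibbs weight factorizes over sites. Integrating it and dividing by (16), we bound the thermal probability of the cell by
$$
\exp\Big\{-\sum_i\big[\Phi(xm)-\Phi(|\mathbf y_i|)\big]-N\kappa d\,\|P\mathbf y\|^2+N\,o(1)\Big\}. \tag{17}
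$$

There are only $e^{N o(1)}$ cells, so typical configurations lie in cells where both penalties are $N\,o(1)$. The maximum of $\Phi$ is unique and $\Phi(w)\sim-\kappa w^2$ at large $w$. For each $\delta>0$ we therefore have $(w-xm)^2\le\delta+C_\delta[\Phi(xm)-\Phi(w)]$. It follows that $\|P\mathbf Y\|=o(1)$, which proves the last statement of the theorem. It also follows that $\|\mathbf Y-\mathbf X\|=o(1)$ and that $|\mathbf X_i|=xm+o(1)$ in mean square.

It remains to show that $\mathbf X$ is a circular helix. Write $\mathbf X=\mathbf Z+\mathbf Z^*$, where $\mathbf Z$ comes from the slab at $+\theta$. Since $\rho$ was arbitrary, $\mathbf Z_{i+\mathbf r}=e^{i\theta r_z}\mathbf Z_i+o(1)$ in mean square for the stated $\mathbf r$. Displacements by $j=0,1,2$ planes give, with errors averaged in absolute value over sites,
$$
2|\mathbf Z_i|^2+2\,\mathrm{Re}\,(e^{2ij\theta}\,\mathbf Z_i\cdot\mathbf Z_i)=x^2m^2+o(1).
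$$
The numbers $1$ and $e^{\pm2i\theta}$ are distinct, so this linear system is invertible. Thus $2|\mathbf Z_i|^2=x^2m^2+o(1)$ and $\mathbf Z_i\cdot\mathbf Z_i=o(1)$. Substitution in
$$
\mathbf X_i\cdot\mathbf X_{i+\mathbf r}=2|\mathbf Z_i|^2\cos(\theta r_z)+2\,\mathrm{Re}\,(e^{i\theta r_z}\mathbf Z_i\cdot\mathbf Z_i)+o(1)
$$
gives (6) and completes the proof. ∎

Theorem 1 supplies the causal step that the measurement of Ref. [2] leaves open. The width found there, $0.53\pm0.02$ in units of $\pi/c$, corresponds to $\theta=47.7^\circ$, and the neutron turn angle extrapolates to $48^\circ$. In the model the two angles must agree to within $J^\alpha$, for every $\alpha<1$. At a given FS, dilution lowers $T_*$ in proportion to $x$ but leaves the angle unchanged.

The theorem is asymptotic, and the corrections in (12) are smaller only by a logarithm. It gives no numerical error bar for the real alloy and does not describe the observed drift of the angle with temperature. It establishes order over distances that diverge as $J\to0$, rather than infinite-range order at fixed $J$. Order whose amplitude vanishes with $J$ is not excluded above $T_*$.

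Finally, we consider a curved FS with no exactly nested part. The error in (12) is then as large as the RKKY term itself, and a sharper argument is needed.

**Theorem 2.** *Suppose that $\epsilon$ is real analytic near $\mathcal F$, that no nonzero translate of $\mathcal F$ shares a positive area with it, and that $U$ is site-diagonal. Then $\chi_\Lambda$ converges uniformly to a continuous function $\chi$ as $\Lambda\to0$. Moreover, there is a $\gamma>0$ such that, for $0\le T\le J\le1/8$, every $N$ and every configuration,*
$$
\Big|\Omega-\Omega_1+J^2\sum_{\mathbf q}\chi(\mathbf q)|\mathbf M_{\mathbf q}|^2\Big|\le C\,(J^{2+\gamma/2}+TJ), \tag{18}
$$
*where $\Omega_1$ does not depend on the $\mathbf S_i$.*

We first bound the phase space for scattering. Write $\mathbf q=q\mathbf n$ in the first zone, with $|\mathbf n|=1$. For $\mathbf s\in\mathcal F$ put $f(\mathbf s)=\epsilon_{\mathbf s+\mathbf q}/q$, which extends smoothly to $\mathbf n\cdot\mathbf v(\mathbf s)$ at $q=0$. This function is analytic in $\mathbf s$ near its zeros.

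It cannot vanish on an open piece of $\mathcal F$. For $q>0$ this is the hypothesis. For $q=0$ such a piece would be a cylinder along $\mathbf n$ and would overlap its own translates. At each zero, therefore, some directional derivative of $f$ along $\mathcal F$ is nonzero, and it remains so for nearby $(\mathbf s,\mathbf n,q)$.

The sublevel lemma [15] states that $|f^{(j)}|\ge c$ on an interval implies $|\{|f|\le a\}|\le C_j(a/c)^{1/j}$. A finite cover of the compact set of $(\mathbf s,\mathbf n,q)$ then yields an integer $\ell\ge1$ with
$$
\mathrm{area}\{\mathbf s\in\mathcal F:|\epsilon_{\mathbf s+\mathbf q}|\le a\}\le C(a/q)^{1/\ell}.
$$
With $\gamma=1/(2\ell)\le\frac12$, this implies, for $\omega\le1$,
$$
q^2\omega^3\int_{\mathbf k}|g_{\mathbf k}|^2|g_{\mathbf k+\mathbf q}|^2\le C\omega^\gamma . \tag{19}
$$
Indeed, the regions where either energy exceeds $\sqrt\omega$ in magnitude contribute $O(\omega)$. In the remaining region we use $\omega^2|g_{\mathbf k+\mathbf q}|^2\le1$, integrate $\omega|g_{\mathbf k}|^2$ along the normal to $\mathcal F$, and apply the area bound with $a=C\sqrt\omega$.

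The factor $q^2$ is essential, because forward scattering always has a large phase space. We obtain it from an exact Ward identity. Put $b=1/(|\mathbf v|^2+\epsilon^2)$ and $\mathbf u=b\mathbf v$. These are smooth functions of $\mathbf k$ with $\mathbf u\cdot\mathbf v+b\epsilon^2=1$, and we regard them as operators.

We use the derivation $\partial_jB=-i[\hat r_j,B]$, where $\hat{\mathbf r}$ is the position operator, as in the calculus of Ref. [16]. It differentiates functions of $\mathbf k$, annihilates the site-diagonal $V$, and satisfies $\tau(\partial_jB)=0$. Applying it to $u_jG$, with a sum over $j$, gives
$$
\tau(u_jGv_jG)=\tau((\nabla\cdot\mathbf u)\,G).
$$
Cyclicity of the trace gives
$$
\tau([G,u_j][G,v_j])=2\tau(u_jGv_jG)-2\tau(\mathbf u\cdot\mathbf v\,G^2).
$$
Since $[G,u_j]=G[u_j,\lambda V]G$, and likewise for $v_j$, we arrive at
$$
\Gamma=\tau(b\,hG^2h)+\tau((\nabla\cdot\mathbf u)\,G)-\tfrac12\,\tau\big(G[u_j,\lambda V]G\;G[v_j,\lambda V]G\big). \tag{20}
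$$

Let $V_{\mathbf q}$ be the $2\times2$ Fourier coefficients of $V$. Because $|u_j(\mathbf k+\mathbf q)-u_j(\mathbf k)|\le Cq$, Eq. (19) gives
$$
\|G_0[u_j,V]G_0\|_2^2=\sum_{\mathbf q}\mathrm{tr}(V_{\mathbf q}^\dagger V_{\mathbf q})\int_{\mathbf k}|u_j(\mathbf k+\mathbf q)-u_j(\mathbf k)|^2|g_{\mathbf k}g_{\mathbf k+\mathbf q}|^2\le CJ^2\omega^{\gamma-3},
$$
and the same holds for $v_j$.

We now apply the Cauchy-Schwarz inequality to (20), using $hG=1+(i\omega-\lambda V)G$ in its first term. In case (7) with $\omega\le1$, the three terms are $O(1)$, $O(\omega^{-1/2})$ and $O(\omega^{\gamma-1})$. In case (8) they are $O(\Lambda^2/\omega^2)$, $O(\Lambda^{1/2}/\omega)$ and $O(\Lambda^{3+\gamma}/\omega^4)$. Together with (9), this gives
$$
|\Gamma|\le C\omega^{\gamma-1}\ \text{ in case (7)},\qquad|\Gamma|\le C\min\Big(\frac{\Lambda}{\omega^2},\frac{\Lambda^{3+\gamma}}{\omega^4}\Big)\ \text{ in case (8)}. \tag{21}
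$$

We repeat the derivation of (12) with these bounds. Splitting the low-frequency integral at $\omega=\Lambda^{1+\gamma/2}$ shows that it is $O(J^{2+\gamma/2})$. The Taylor remainder contributes at most $CJ^3\int_\Lambda^\infty\omega^{\gamma-2}d\omega=O(J^{2+\gamma})$.

To control $\Pi$, take $U=0$ and let $\mathbf M$ be a unit helix of wave vector $\mathbf q$. Cauchy's estimate for the coefficient (11) gives $|\partial_\omega^2\Pi|\le C\omega^{\gamma-3}$ for all $\omega>0$. This holds for commensurate $\mathbf q$, and hence for all $\mathbf q$ by continuity. Integrating from infinity gives $|\partial_\omega\Pi|\le C\omega^{\gamma-2}$ and $|\Pi|\le C\omega^{\gamma-1}$. Thus $|\chi-\chi_\Lambda|\le C\Lambda^\gamma$, and the boundary terms are $O(J^{2+\gamma})$. This proves (18). ∎

Theorem 2 justifies the RKKY energy in a gapless metal with a finite density of moments. It also constrains the ground state. Let $\chi_{\max}$ and $\bar\chi$ be the maximum and the zone average of $\chi$. A helix at the maximum, placed on the Gd sites, has $\sum\chi|\mathbf M_{\mathbf q}|^2\to x^2\chi_{\max}+x(1-x)\bar\chi$ as $N\to\infty$. Every ground state therefore obeys, in this limit,
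$$
\sum_{\mathbf q}[\chi_{\max}-\chi(\mathbf q)]\,|\mathbf M_{\mathbf q}|^2\le x(1-x)(\chi_{\max}-\bar\chi)+CJ^{\gamma/2}. \tag{22}
$$
For $x=1$ the entire magnetic weight collapses onto the maxima of $\chi$ as $J\to0$. The instabilities of Ref. [9], which mix degenerate maxima, are consistent with this.

A maximum of $\chi$ may be a Kohn cusp located at a caliper [17], but the FS alone cannot guarantee it. Choose two small balls away from $\mathcal F$, one occupied and one empty, whose centres differ by $\mathbf q_0$. Multiply $\epsilon$ by a smooth factor between $\delta$ and 1 that equals 1 outside the balls and $\delta$ on the concentric balls of half the radius. Neither $\mathcal F$ nor its velocities change, and Theorem 2 still applies.

In (1), transitions between the balls now give $\chi(\mathbf q_0)\ge c/\delta$. Transitions with exactly one end in a ball give at most $C\ln(1/\delta)$. Those within a single ball give zero as $\Lambda\to0$, and all others remain bounded. For small $\delta$, the ordering vector at $x=1$ therefore lies within one ball diameter of $\pm\mathbf q_0$. This is an exact form of the objection of Ref. [7]. It shows that the nesting hypothesis of Theorem 1 cannot simply be dropped.

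In conclusion, we have proved that a flat webbing forces a weakly coupled, randomly diluted $s$-$f$ alloy into a helix whose turn angle is the FS caliper. The nested area fixes the ordering temperature, whatever the rest of the band may be. For a curved FS without exact nesting, the RKKY energy holds with a power-law error, and the period depends on the whole band.

---

[1] W. E. Evenson and S. H. Liu, Phys. Rev. **178**, 783 (1969).

[2] H. M. Fretwell, S. B. Dugdale, M. A. Alam, D. C. R. Hedley, A. Rodriguez-Gonzalez, and S. B. Palmer, Phys. Rev. Lett. **82**, 3867 (1999).

[3] S. J. Crowe *et al.*, Europhys. Lett. **65**, 235 (2004).

[4] K. M. Döbrich *et al.*, Phys. Rev. Lett. **104**, 246401 (2010).

[5] I. D. Hughes *et al.*, Nature **446**, 650 (2007).

[6] E. Mendive-Tapia and J. B. Staunton, Phys. Rev. Lett. **118**, 197202 (2017).

[7] M. D. Johannes and I. I. Mazin, Phys. Rev. B **77**, 165135 (2008).

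[8] M. Schecter, M. S. Rudner, and K. Flensberg, Phys. Rev. Lett. **114**, 247205 (2015).

[9] S. Hayami, R. Ozawa, and Y. Motome, Phys. Rev. B **95**, 224424 (2017).

[10] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).

[11] R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Duke Math. J. **162**, 435 (2013).

[12] P. G. J. van Dongen and D. Vollhardt, Phys. Rev. Lett. **65**, 1663 (1990).

[13] A. Basak and S. Mukherjee, Probab. Theory Relat. Fields **168**, 557 (2017).

[14] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963). For independent variables with ranges of length $l_i$, the sum exceeds its mean by $D$ with probability at most $\exp(-2D^2/\sum_i l_i^2)$.

[15] A. Carbery, M. Christ, and J. Wright, J. Am. Math. Soc. **12**, 981 (1999).

[16] J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).

[17] L. M. Roth, H. J. Zeiger, and T. A. Kaplan, Phys. Rev. **149**, 519 (1966).
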